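\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbf{R}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Luko}{L{\"u}k{\H o}}
\numberwithin{equation}{section}

\begin{document}

\title{Doubling Arcs Shows that Circles Minimize Knot Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abrams, Cantarella, Fu, Ghomi,
and Howard that the round circle is the unique minimizer of every
renormalization energy whose integrand is convex and decreasing in the
squared chord length. The Cauchy--Schwarz inequality compares the chords
of a closed curve with the chords of arcs twice as long. This shows that
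the best constant $M$ in the underlying chord inequality satisfies
$M^2\le M$. The proof needs no Fourier series, maximum principle, or
Wirtinger inequality.
\end{abstract}

\maketitle

\section{Introduction}

A knot energy penalizes a closed curve for coming close to itself, so
one expects the curve of least energy to be the round circle. The
standard examples come from O'Hara's work on the self-repulsion of a
charged loop \cite{ohara1,ohara3}. They are
\begin{equation}\label{eq:E}
E_j^p[c]:=\iint\left(\frac1{|c(s)-c(t)|^j}-\frac1{d(s,t)^j}\right)^p ds\,dt,
\end{equation}
where $c$ has unit speed and $d(s,t)$ is the length of the shorter arc
between the parameters $s$ and $t$.

In 1992 O'Hara \cite{ohara2} conjectured that the circle is the
minimizing unknot when $p\ge 2/j\ge1$. Freedman, He, and Wang \cite{FHW}
settled the case of $E_2^1$ using M\"obius invariance, and made the same
conjecture for $E_j^1$ with $0<j<3$. In 2001 Abrams, Cantarella, Fu,
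Ghomi, and Howard \cite{ACFGH} proved both conjectures in the following
setting.

\begin{definition}
Let $S^1:=\R/2\pi\Z$ and $n\ge2$. A \emph{closed unit-speed curve of
length $2\pi$} is an absolutely continuous map $c\colon S^1\to\R^n$ with
$|c'|=1$ almost everywhere. For $F\colon\R^2\to\R$, put
\begin{equation}\label{eq:f}
f[c]:=\iint F\big(|c(s)-c(t)|,\,d(s,t)\big)\,ds\,dt .
\end{equation}
When this integral converges on every embedded $C^{1,1}$ curve, $f$ is
the \emph{renormalization energy} based on $F$.
\end{definition}

Our purpose is to give a simpler proof of their main theorem
\cite[Theorem~4.1]{ACFGH}.

\begin{thm}\label{main}
Let $f$ be the renormalization energy based on $F$. Assume that for each
$y\in(0,\pi)$ the function $x\mapsto F(\sqrt x,y)$ is convex and
decreasing on $(0,y^2]$. Then the round unit circle is the unique
minimizer of $f$ among closed unit-speed curves of length $2\pi$.
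\end{thm}

The words ``decreasing'' and ``increasing'' are meant strictly, as
uniqueness fails for constant $F$.\footnote{The statement in the
introduction of \cite{ACFGH} has the open interval $(0,y^2)$, which is
equivalent for continuous $F$. Some condition at the endpoint is needed.
Subtracting a large constant from the values $F(y,y)$ leaves the energy
of the circle unchanged, but makes that of a curve containing a straight
segment as low as we please.} The competing curves need not be smooth or
embedded. The two conjectures are contained in the following special
case.

\begin{cor}\label{ohara}
If $p\ge1$ and $0<j<2+1/p$, then each closed unit-speed curve $c$ of
length $2\pi$ in $\R^n$ satisfies
\begin{equation}\label{eq:ohara}
E_j^p[c]\ge 2^{3-jp}\pi\int_0^{\pi/2}
\left(\frac1{\sin^j s}-\frac1{s^j}\right)^p ds,
\end{equation}
and only the unit circle gives equality.
\end{cor}

The difficulty in Theorem~\ref{main} lies in one estimate, which goes
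back to \Luko\ \cite{Luko}. If $D(s)$ is the root mean square length of
the chords spanning arcs of length $s$, then $D(s)\le2\sin(s/2)$.
\Luko\ argued with polygons and passed to a limit. Two proofs are given
in \cite{ACFGH}. The first expands $c$ and $c'$ in Fourier series,
applies Parseval's theorem, and compares the series term by term through
the inequality $|\sin k\theta|\le k|\sin\theta|$, which is proved by
induction. Exner, Harrell, and Loss \cite{EHL} take the same route, and
it is the simplest earlier proof we know. The second proof in
\cite{ACFGH} derives a nonlinear second order differential inequality
from a lemma on tetrahedra, and then uses the strong maximum principle
and Lagrange multipliers. Recent applications \cite{DD,Ozawa} quote the
estimate from \cite{ACFGH} or \cite{EHL}.

We replace these arguments by the inequality
\begin{equation*}
D(s)^2\le\int_0^s D(2r)\,dr,
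\end{equation*}
which comes from the fundamental theorem of calculus and
Cauchy--Schwarz. It turns any bound $D(s)\le 2M\sin(s/2)$ into the same
bound with $\sqrt M$ in place of $M$, so the best $M$ is at most $1$.

Section~\ref{sec:wirt} gives this argument, with the case of equality,
and is the new part of the paper. The passage from chords to energies by
Jensen's inequality is that of \cite{ACFGH}. We carry it out in
Sections~\ref{sec:concave} and~\ref{sec:energy}, so that no result of the
papers above is assumed.

\section{An inequality of Wirtinger type}\label{sec:wirt}

\begin{definition}
Let $\lambda(s):=2\sin(s/2)$, the length of the chord spanning an arc of
length $s\in[0,2\pi]$ on the unit circle. For square integrable
$u,v\colon S^1\to\R^n$ and $r\in\R$, let
\[
\la u,v\ra:=\frac1{2\pi}\int_0^{2\pi}u(t)\cdot v(t)\,dt,\qquad
\|u\|:=\la u,u\ra^{1/2},\qquad u_r(t):=u(t+r).
\]
\end{definition}

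By periodicity, $\la u_r,v_r\ra=\la u,v\ra$. We prove the chord estimate
in the generality of \cite[Theorem~2.2]{ACFGH}, without assuming unit
speed.

\begin{thm}\label{chord}
Let $c\colon S^1\to\R^n$ be absolutely continuous with $\|c'\|<\infty$,
and let $0<s<2\pi$. Then
\begin{equation}\label{eq:chord}
\|c_s-c\|\le\lambda(s)\,\|c'\|.
\end{equation}
Equality holds exactly when there are $a_0,a,b\in\R^n$ with
\begin{equation}\label{eq:ellipse}
c(t)=a_0+a\cos t+b\sin t.
\end{equation}
\end{thm}

\begin{proof}
Constant maps are trivial, so we may scale to $\|c'\|=1$. Put
\[
D(s):=\|c_s-c\|,\qquad M:=\sup_{0<s<2\pi}\frac{D(s)}{\lambda(s)}.
\]
Both $D$ and $\lambda$ are unchanged by $s\mapsto2\pi-s$, so it suffices
to consider $0<s\le\pi$. From $c_s-c=\int_0^s c'_r\,dr$ we get
$D(s)\le s\le\frac\pi2\lambda(s)$, so $M$ is finite. The same formula
gives
\begin{equation}\label{eq:identity}
\begin{split}
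D(s)^2=\int_0^s\la c'_r,\,c_s-c\ra\,dr
&=\int_0^s\la c',\,c_{s-r}-c_{-r}\ra\,dr\\
&=\int_0^s\la c',\,c_r-c_{-r}\ra\,dr.
\end{split}
\end{equation}
Here we first shifted both factors by $-r$, and then substituted
$r\mapsto s-r$ in the integral of $\la c',c_{s-r}\ra$. For $0<r<\pi$ we
have $\|c_r-c_{-r}\|=D(2r)\le 2M\sin r$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:double}
D(s)^2\le\int_0^s D(2r)\,dr\le M\int_0^s2\sin r\,dr=M\lambda(s)^2 .
\end{equation}
Dividing by $\lambda(s)^2$ and taking the supremum gives $M^2\le M$.
Thus $M\le1$, which is \eqref{eq:chord}.

Suppose that $D(s)=\lambda(s)$ for some $s\in(0,\pi]$. Then $M=1$ and
both inequalities in \eqref{eq:double} are equalities. The integrands are
continuous in $r$, so for each $r\in(0,s)$ the function $c_r-c_{-r}$ is a
positive multiple of $c'$ and has norm $2\sin r$. That is,
\begin{equation}\label{eq:equal}
c(t+r)-c(t-r)=2(\sin r)\,c'(t)
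\end{equation}
for almost all $t$. This makes $c'$ as regular as $c$, so $c$ is smooth
and \eqref{eq:equal} holds for all $t$. Differentiating three times in
$r$ and letting $r\to0$ gives $c'''=-c'$, whose solutions are the maps
\eqref{eq:ellipse}. Conversely, these maps satisfy \eqref{eq:equal} for
every $r$, and taking norms at $r=s/2$ gives equality in
\eqref{eq:chord}.
\end{proof}

\begin{remark}
The closest earlier argument is the second proof in \cite{ACFGH}. It also
studies the ratio of $D^2$ to $\lambda^2$, and it records the formula
$(D^2)'(s)=2\la c',c-c_{-s}\ra$, of which \eqref{eq:identity} is a
symmetrized and integrated form. Applied to that one-sided formula,
Cauchy--Schwarz gives only $D(s)\le s$. Our observation is that nothing
is lost once the arc is doubled and centered, because a chord of a circle
is parallel to the tangent at the midpoint of its arc. Bounding a finite
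best constant in terms of itself is a standard device in analysis.
\end{remark}

\begin{remark}
Wirtinger's inequality is a by-product of the proof. If $c$ has mean zero,
then averaging the square of \eqref{eq:chord} over $s\in(0,2\pi)$ gives
$2\|c\|^2\le2\|c'\|^2$.
\end{remark}

\section{Concave Functions of Chord Length}\label{sec:concave}

For unit-speed curves, Theorem~\ref{chord} controls every increasing
concave function of the squared chord length, as in
\cite[Theorem~3.1]{ACFGH}.

\begin{thm}\label{concave}
Let $c$ be a closed unit-speed curve of length $2\pi$, and let
$s\in(0,\pi]$ be such that $c(t+s)\ne c(t)$ for almost all $t$. If $g$ is
increasing and concave on $(0,s^2]$, then
\begin{equation}\label{eq:concave}
\frac1{2\pi}\int_0^{2\pi}g\big(|c(t+s)-c(t)|^2\big)\,dt
\le g\big(\lambda(s)^2\big),
\end{equation}
with equality exactly when $c$ is a unit circle.
\end{thm}

\begin{proof}
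The squared chord length lies in $(0,s^2]$ for almost all $t$, and $g$ is
bounded above there, so the integral exists in $[-\infty,\infty)$. By
Jensen's inequality the left side of \eqref{eq:concave} is at most
$g(\|c_s-c\|^2)$, and by Theorem~\ref{chord} this is at most
$g(\lambda(s)^2)$.

Equality forces $\|c_s-c\|=\lambda(s)$, so $c$ has the form
\eqref{eq:ellipse}. The condition $|c'(t)|=1$ at $t=0$, $\pi/2$, and
$\pi/4$ then says that $a$ and $b$ are orthonormal, so $c$ is a unit
circle. Conversely, on a unit circle every chord in \eqref{eq:concave}
has length $\lambda(s)$.
\end{proof}

\section{Proof of the Energy Inequality}\label{sec:energy}

It remains to integrate over the length of the arc.

\begin{proof}[Proof of Theorem~\ref{main}]
Grouping pairs of points by their distance along the curve, we write
\begin{equation}\label{eq:slices}
f[c]=2\int_0^\pi\left(\int_0^{2\pi}
F\big(|c(t+s)-c(t)|,\,s\big)\,dt\right)ds .
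\end{equation}
Self-intersections do not affect this integral. Indeed, for fixed $t$, a
solution $s$ of $c(t+s)=c(t)$ is isolated whenever $c'(t+s)$ exists and
is nonzero, so the solutions form a null set. By Fubini's theorem, almost
every $s\in(0,\pi)$ therefore satisfies the hypothesis of
Theorem~\ref{concave}.

For such $s$, apply that theorem with $g(x)=-F(\sqrt x,s)$. The inner
integral in \eqref{eq:slices} equals $2\pi F(\lambda(s),s)$ if $c$ is a
unit circle, and is strictly larger otherwise. The circle has finite
energy, so integration in $s$ shows that every other curve has strictly
larger, possibly infinite, energy.
\end{proof}

Convergence of the energy was used only for the circle. We check it for
O'Hara's energies in the course of proving the corollary.

\begin{proof}[Proof of Corollary~\ref{ohara}]
Take $F(x,y)=(x^{-j}-y^{-j})^p$ for $0<x\le y$. On $(0,y^2]$ the function
$x\mapsto x^{-j/2}-y^{-j}$ is nonnegative, convex, and decreasing. Since
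$p\ge1$, the function $u\mapsto u^p$ is convex and increasing on
$[0,\infty)$. Their composition $F(\sqrt x,y)$ is thus convex and
decreasing. By \eqref{eq:slices}, the unit circle has energy
\[
4\pi\int_0^\pi\big(\lambda(s)^{-j}-s^{-j}\big)^p\,ds .
\]
The integrand is $O(s^{(2-j)p})$ as $s\to0$, so this is finite when
$j<2+1/p$. The substitution $s\mapsto2s$ turns it into the right side of
\eqref{eq:ohara}, and the preceding proof applies.
\end{proof}

\end{document}
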